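\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[A short proof of the decomposition of spherical surfaces]{A short proof of the decomposition theorem for spherical surfaces with conical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Spherical metrics, Conical singularities, Spherical polygons, Shortest paths}

\begin{document}

\begin{abstract}
Tahar showed that a compact spherical surface with conical singularities can be cut, along geodesic arcs joining the singularities, into triangles, digons, half-spheres and half-spherical concave polygons. We give a short, self-contained proof. The main step is to cut a polygon along the preimage of the great circle carrying its longest side, and to look at three shortest paths in the piece adjacent to that side.
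\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Metrics of constant curvature $K$ with prescribed conical singularities on a compact surface are well understood when $K\leq 0$. The Gauss-Bonnet formula is the only obstruction to their existence \cite{Tr2}, and they have geodesic triangulations with vertices at the singularities, see for instance Proposition 4 in \cite{Iz}. Both statements fail when $K>0$. In \cite{Ta}, Tahar found the shapes that must be added to triangles in order to restore the second one. We recall his setting, with the normalization $K=1$.

\begin{defn}
A \textit{spherical surface} is a compact connected surface $S$ with a nonempty finite set $V$ of \textit{vertices} meeting every boundary component, and a metric which has curvature $1$ and geodesic boundary away from $V$. Each vertex is a conical singularity, or the apex of a sector if it lies on the boundary. Any positive angle is allowed. Boundary vertices of angle $\pi$ are also called \textit{marked points}.

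The vertices divide $\partial S$ into \textit{sides}. A \textit{diagonal} is a geodesic arc between two vertices, possibly equal, whose interior is embedded and avoids $V\cup\partial S$. Diagonals are called \textit{disjoint} if their interiors are disjoint.
\end{defn}

A \textit{polygon} is a spherical surface $P$ which is a disk without interior vertices. Since $P$ is simply connected, it has a developing map $f\colon P\to\mathbb S^2$ to the unit sphere, called its \textit{spherical projection}. This map is a local isometry away from the vertices and need not be injective. A \textit{foliated digon} is a polygon swept out by geodesics of length $\pi$ between two vertices. We only need those of angle less than $\pi$, which are the convex regions of $\mathbb S^2$ between two half great circles with the same ends.

\begin{defn}[Definition 3.11 in \cite{Ta}]\label{def:concave}
A \textit{half-spherical concave polygon} is a polygon with at least three vertices and with a side $e$ longer than $\pi$, such that the angles at the two ends of $e$ are less than $\pi$, all other angles are at least $\pi$, and the spherical projection takes its values in a closed half-sphere bounded by the great circle containing $f(e)$.
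\end{defn}

\begin{thm}[Theorem 1.3 in \cite{Ta}]\label{thm:main}
Every spherical surface can be cut along finitely many disjoint diagonals into pieces of the following types:
\begin{enumerate}
\item[(i)] triangles whose three angles are less than $\pi$;
\item[(ii)] foliated digons with marked points on at most one of the two boundary arcs;
\item[(iii)] half-spheres with marked points on the boundary, no two of them antipodal;
\item[(iv)] half-spherical concave polygons.
\end{enumerate}
\end{thm}

We prove this theorem at the end of Section 3, as a consequence of a description of the polygons that have no diagonal shorter than $\pi$ (Theorem \ref{thm:polygons}).

The only earlier proof known to us is that of \cite{Ta}. It classifies monogons and digons, using Troyanov's theorem on spheres with two singularities \cite{Tr1}, and studies maximal families of arcs of length $\pi$. In a polygon without diagonals, it then follows all the geodesics issuing from each vertex, assigns an opposite side to that vertex, sorts the vertices into two types and determines their cyclic order. Finiteness of the decomposition is obtained in several stages, one for each kind of diagonal.

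None of these steps is needed here. We work from the start over the half-sphere determined by a longest side, where the arcs we meet are automatically shorter than $\pi$. Three shortest paths from one vertex then trace out the boundary, control the angles, and show that the whole polygon lies over this half-sphere (Lemma \ref{lem:three}). Finiteness comes from a single induction on the sum of the angles.

The plan of first cutting the surface into polygons is Tahar's, and Proposition \ref{prop:reduction} combines Corollary 2.2 and Propositions 2.7 and 2.8 of \cite{Ta}. The exchange argument in its proof is a standard one for shortest cycles, compare \cite{Th}. Shortest paths are a usual source of diagonals when $K\leq0$, as in Lemma 5 of \cite{Iz}. Preimages of the great circles carrying the sides form the nets used by Eremenko, Gabrielov and Tarasov to classify quadrilaterals \cite{EGT}, and the removal of half-spheres goes back to Klein's study of triangles \cite{Kl}. A different decomposition of closed spherical surfaces, obtained by Morse theory, is due to Mondello and Panov (Proposition 4.18 in \cite{MP}).

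\section{Basic notions}

\subsection{Taut paths}

Let $Y$ be a compact surface of curvature $1$ with conical singularities and piecewise geodesic boundary. A \textit{corner} of $Y$ is a boundary point whose angle is not $\pi$. We write $|\gamma|$ for the length of a path $\gamma$, and call $\gamma$ \textit{taut} if it is a shortest path in its homotopy class with fixed ends.

Uniformly close paths with the same ends are homotopic. Hence, by the Arzel\`a-Ascoli theorem, every nonempty union of homotopy classes of paths with ends in a given finite set has a shortest element. In particular, every homotopy class contains a taut path.

A taut path is a broken geodesic. At each intermediate point its two branches make an angle of at least $\pi$, measured in $Y$, since otherwise a small chord would shorten it. Thus it never turns back, it never passes through a corner of angle less than $\pi$, and it can bend only at an interior singularity or at a corner of angle greater than $\pi$.

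A geodesic that touches a geodesic boundary at an intermediate point runs along it. So, in a spherical surface, a geodesic between vertices whose interior is embedded and contains no vertex is either a side or a diagonal.

\subsection{Reduction to polygons}

Cutting along a diagonal produces one or two spherical surfaces, whose vertices are the copies of the old vertices. Diagonals used in successive cuts are disjoint diagonals of the original surface.

\begin{prop}\label{prop:reduction}
Every spherical surface $S$ can be cut into one or two polygons along finitely many disjoint diagonals.
\end{prop}

\begin{proof}
Put $\Sigma=V\cup\partial S$ and take homology with coefficients in $\mathbb Z/2$. The group $H_1(S,\Sigma)$ is generated by paths between vertices. Suppose that it is nonzero, and call a path \textit{minimal} if it is shortest among the paths between vertices with nonzero class. A minimal path cannot be split at a vertex, because one of the two parts would have nonzero class. Being taut, it is therefore a geodesic.

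The interior of a minimal path $\gamma$ is embedded. Otherwise write $\gamma=abc$, where $a,b,c$ are nonconstant and $b$ is a loop. Reversing $\gamma$ if necessary, assume $|a|\leq|c|$. The shorter path $ac$ has class zero, so $\delta=aba^{-1}$ has the same class as $\gamma$. As $|\delta|\leq|\gamma|$, the path $\delta$ is minimal, hence a geodesic. Both $\delta$ and $\delta^{-1}$ begin with $a$, so they coincide. Then $\delta$ turns back at its midpoint, which is impossible.

Since its class is nonzero, $\gamma$ is not a side and does not separate $S\setminus\Sigma$. Cutting along this diagonal raises the Euler characteristic of the connected open surface $S\setminus\Sigma$ by one. That number is at most $1$, so after finitely many cuts $H_1(S,\Sigma)=0$. The exact sequence of the pair then shows that $\Sigma$ is connected and that $H_1(S)=0$. Thus $S$ is a polygon or a sphere with a single vertex $v$.

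In the latter case, $S\setminus\{v\}$ has a developing map $f$, which extends continuously to $v$. Over the simply connected set $\mathbb S^2\setminus\{f(v)\}$, it is a proper local isometry with connected source, hence a covering with one sheet. So $S$ is the round sphere, and a great circle through $v$ cuts it into two polygons.
\end{proof}

\subsection{Total angle}

Let $\sigma(P)$ be the sum of the angles at the vertices of a polygon $P$, marked points included. It is additive under cutting along diagonals. If $P$ has $n$ vertices, the Gauss-Bonnet formula reads
$$\sigma(P)=\operatorname{Area}(P)+(n-2)\pi .$$
We call a side or a diagonal \textit{short} if its length is less than $\pi$.

\begin{lem}\label{lem:angle}
A polygon $P$ with a short side satisfies $\sigma(P)\geq\pi$.
\end{lem}

\begin{proof}
The ends of this side project to two distinct, non-antipodal points, so $n\geq2$. If $n=2$, both sides project into the unique great circle through these points, so both angles are positive multiples of $\pi$. If $n\geq3$, apply the Gauss-Bonnet formula.
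\end{proof}

\section{Polygons without short diagonals}

\subsection{The northern piece}

Let $P$ be a polygon and let $e$ be one of its longest sides, with ends $A$ and $B$ (possibly equal). Normalize the spherical projection $f$ so that $e$ is sent into the equator and the points of $P$ near the midpoint of $e$ are sent into the closed northern half-sphere. Let $h\colon P\to[-1,1]$ be the height of $f$ above the equatorial plane.

Near each of its points, the set $\{h=0\}$ consists of that point and finitely many geodesic segments issuing from it. It is therefore a finite geodesic graph. Cut $P$ along this graph and let $X$ be the piece adjacent to $e$. These cuts are auxiliary and need not be diagonals. The word \textit{vertex} will still mean a vertex of $P$.

The \textit{northern piece} $X$ is a compact connected surface with piecewise geodesic boundary, and we regard $e$, $A$ and $B$ as lying in $\partial X$. We have $h>0$ in the interior of $X$. The set $X^+=\{x\in X: h(x)>0\}$ is untouched by the cuts, so it is also an open subset of $P$. If $\partial X$ consists only of sides of $P$, then $X=P$, since the interior of $P$ is connected.

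At a point of $X$ where $h=0$, all interior directions point north. Hence:
\begin{itemize}
\item[$(*)$] The angle of $X$ at a point where $h=0$ is at most $\pi$, with equality only if $h$ vanishes on both boundary segments issuing from that point.
\end{itemize}

\begin{lem}\label{lem:north}
A taut path of $X$ that starts in $X^+$ stays in $X^+$, except possibly for its last point.
\end{lem}

\begin{proof}
Suppose that the first zero of $h$ on the path is an intermediate point. The two branches there make an angle of at least $\pi$. By $(*)$, the function $h$ vanishes on both of them, so this zero is not the first.
\end{proof}

\begin{lem}\label{lem:convex}
If $X^+$ contains no corner, then $f$ maps $X$ isometrically onto the closed northern half-sphere, or onto a foliated digon of angle less than $\pi$ with one boundary arc on the equator.
\end{lem}

\begin{proof}
By $(*)$, no boundary angle of $X$ exceeds $\pi$, so taut paths do not bend. By Lemma \ref{lem:north}, a taut path between two points of $X^+$ projects to an arc of a great circle in the open northern half-sphere, and such an arc is a shortest path of $\mathbb S^2$. Thus $f$ preserves distances on $X^+$, and $f(X^+)$ is convex. By density, $f$ is an isometry from $X$ onto the closure of $f(X^+)$, which is an intersection of closed half-spheres.

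If $h=0$ on $\partial X$, this image is the northern half-sphere. Otherwise a component of $\partial X\cap X^+$ projects to a half great circle with its ends on the equator. Every half-sphere containing $f(X)$ has these two antipodal points on its boundary, so $f(X)$ is a digon. Its second boundary arc contains $f(e)$ and therefore lies on the equator.
\end{proof}

\subsection{Three taut paths}

The next lemma is the heart of the proof.

\begin{lem}\label{lem:three}
Suppose that $P$ has no short diagonal and that $X^+$ contains a vertex $w$. Then $X=P$, and $h>0$ on $P\setminus e$. The angles at $A$ and $B$ are less than $\pi$, and the angle at every vertex other than $A$, $B$, $w$ is at least $\pi$.
\end{lem}

\begin{proof}
Since $w\in\partial P\setminus e$, we have $A\neq B$. Let $\gamma$ be a taut path of $X$ from $w$ to one of $w$, $A$, $B$. By Lemma \ref{lem:north} it stays in $X^+$ until its last point, so the vertices of $P$ divide it into geodesic arcs. Each arc projects into the open northern half-sphere, except possibly for one end. It is therefore shorter than $\pi$, and embedded because its projection is embedded. As there is no short diagonal, it is a side. We conclude that \textit{$\gamma$ runs along the circle $\partial P$ without turning back, and does not meet $e$ before its last point}.

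First let $\gamma$ end at $w$. It cannot go all the way around $\partial P$, so it is constant. Hence $X$ is simply connected, and $\partial X$ is a single circle.

Next take taut paths from $w$ to $A$ and from $w$ to $B$. They must be the two arcs into which $w$ divides $\partial P\setminus e$, with their ends. Together with $e$ they form a simple closed curve in $\partial X$, which is then all of $\partial X$. Therefore $X=P$, and $h>0$ on $P\setminus e$. The angles at $A$ and $B$ are less than $\pi$ by $(*)$. Every vertex other than $A$, $B$, $w$ is an intermediate point of one of the two taut paths, so its angle is at least $\pi$.
\end{proof}

\subsection{The possible shapes}

\begin{thm}\label{thm:polygons}
A polygon $P$ without short diagonals is of type (i), (ii) or (iv), or it contains an embedded closed half-sphere whose boundary is a union of sides and diagonals.
\end{thm}

\begin{proof}
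\textit{Case 1: $X^+$ contains no vertex.} Then Lemma \ref{lem:convex} applies, and $X$ embeds in $P$ because $f$ is injective on $X$. If $X$ is a half-sphere, its boundary circle passes through $A$, and the vertices on it divide it into sides and diagonals. If $X$ is a digon, one of its boundary arcs contains $e$. The other has its interior in $X^+$, so it is contained in a side $e'$. By the choice of $e$,
$$\pi\leq|e'|\leq|e|\leq\pi .$$
Both arcs are thus sides, and $P=X$ is of type (ii).

\textit{Case 2: $X^+$ contains a vertex $w$.} Then Lemma \ref{lem:three} applies. If there is a fourth vertex, it can play the role of $w$ in that lemma, so the angle at $w$ is also at least $\pi$. Hence either $P$ is of type (i), or all the angles along the open arc $\partial P\setminus e$ are at least $\pi$. Assume the latter. If $|e|>\pi$, all the conditions of Definition \ref{def:concave} hold, and $P$ is of type (iv).

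It remains to treat $|e|\leq\pi$. Let $\varphi(x)\in[0,\pi)$ be the longitude of $f(x)$ around the axis through $f(A)$, measured from $f(e)$. It is defined on $P$ except at $A$, and at $B$ if $|e|=\pi$. Near these points it is constant along the geodesics issuing from them, so it attains a maximum $\varphi_0$. Since $\varphi$ vanishes on $e$ and is positive elsewhere, the set $M=\{\varphi=\varphi_0\}$ avoids $e$.

A neighborhood of a point $x\in M$ projects to one side of the meridian of longitude $\varphi_0$, so the angle at $x$ is at most $\pi$. Thus $x$ lies on $\partial P\setminus e$, its angle is exactly $\pi$, and both boundary segments at $x$ lie in $M$. Being nonempty, open and closed in $\partial P\setminus e$, the set $M$ is this whole arc. So $A$ and $B$ are the only corners of $P=X$, and $P$ is a digon by Lemma \ref{lem:convex}. Its boundary arc $e$ is a side and carries no marked point, so $P$ is of type (ii).
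\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:reduction}, it is enough to decompose a polygon $P$. By induction on $\lfloor\sigma(P)/\pi\rfloor$, we may assume the result for all polygons of total angle at most $\sigma(P)-\pi$.

If $P$ has a short diagonal, cut along it. By Lemma \ref{lem:angle}, each of the two pieces has total angle at least $\pi$. Each therefore has total angle at most $\sigma(P)-\pi$, and we are done.

Otherwise, by Theorem \ref{thm:polygons}, either $P$ is already of one of the required types, or we can cut a half-sphere $X$ out of it along finitely many disjoint diagonals. Since $\sigma(X)\geq\pi$, the induction hypothesis applies to the other pieces, if there are any. The half-sphere is of type (iii) unless two of its marked points are antipodal. In that case, the diagonal joining them through the pole cuts it into two digons of type (ii).
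\end{proof}

Every foliated digon has diagonals. So we also recover the fact that a polygon with no diagonal at all is of type (i), (iii) or (iv), which is the main implication in Theorem 3.13 of \cite{Ta}.

\end{document}
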